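\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{\langle -1\rangle}}
\newcommand{\sub}{\mathbin{\boxplus_{\mathrm s}}}
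\newcommand{\ID}{\cD^{\textrm{inf-div}}(k)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\bf Evolution towards \boldmath{$\boxplus$}-infinite divisibility
and free Brownian motion for unbounded \boldmath{$k$}-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cD(k)$ be the space of joint distributions of arbitrary $k$-tuples of
selfadjoint operators, with no boundedness, moment or trace assumption.
We prove that sums of free or Boolean independent tuples of this kind are
selfadjoint, and that the transformations
\[
\bB_t(\mu)=\bigl(\mu^{\boxplus(1+t)}\bigr)^{\uplus 1/(1+t)},\qquad t\ge0,
\]
studied by Belinschi and Nica for bounded tuples, extend to a continuous
semigroup on $\cD(k)$. The map $\bB_1$ is a bijection onto the
$\boxplus$-infinitely divisible distributions, and it matches the Boolean and
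the free limits of every infinitesimal triangular array.

The formula relating $\bB_t$ to free Brownian motion holds at every starting
point in $\cD(k)$, and extends to every free L\'evy process. Moreover, every
orbit of finite variance comes from an operator-valued free Brownian motion.
These results hold over any unital $C^*$-algebra for regular operators. They
fail for operators that are merely affiliated with an operator-valued
$W^*$-probability space.
\end{abstract}

\section{Introduction}

\noindent{\bf 1.1 Earlier work.}
Starting from the free convolution $\boxplus$ and the Boolean convolution
$\uplus$, Belinschi and Nica \cite{BN08b} defined
\begin{equation}\label{eq:Bt}
\bB_t(\mu)=\bigl(\mu^{\boxplus(1+t)}\bigr)^{\uplus 1/(1+t)},\qquad t\ge 0,
\end{equation}
for every probability measure $\mu$ on $\bR$. They showed that these maps form
a semigroup, and that $\bB_1$ is the bijection of Bercovici and Pata
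\cite{BP99} onto the $\boxplus$-infinitely divisible measures. They also found
a map $\Phi$ such that
\begin{equation}\label{eq:Phi}
\Phi(\nu\boxplus\gamma_t)=\bB_t(\Phi(\nu)),
\end{equation}
where $\gamma_t$ is the centered semicircular law of variance $t$. In
\cite{BN09}, building on \cite{BN08a}, they proved the same statements on the
space $\cD_c(k)$ of joint distributions of \emph{bounded} selfadjoint
$k$-tuples.

The theorem of \cite{BN09} has been extended in two directions. Anshelevich
\cite{An10} and Nica \cite{Ni09} replaced $\gamma_t$ by other free convolution
semigroups. Anshelevich, Belinschi, F\'evrier and Nica \cite{ABFN} treated
operator-valued distributions, with a completely positive map in the role of
$t$; see also \cite{Liu}. All these extensions need moments of every order. The
operator-valued limit theorems of \cite{BPV,Wi11} are for bounded variables.
So the passage from one variable to several leaves out the heavy-tailed laws,
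among them all stable laws of index less than $2$.

For unbounded operators, the closest work is that of Williams \cite{Wi15}. In
a tracial setting he constructed an additive $R$-transform over
finite-dimensional algebras. He also showed that the Cauchy transform on the
matricial upper half-plane does not determine the distribution. Unbounded
infinitely divisible $R$-diagonal elements, which are governed by one measure
on $\bR$, are studied in \cite{KPZ}. We know of no version of $\bB_t$, or of
the Bercovici--Pata theorem, for general unbounded tuples.

\medskip
\noindent{\bf 1.2 Results of this paper.}
We remove the boundedness hypothesis from the theorem of \cite{BN09} and put no
other hypothesis in its place. Let $x_1,\dots,x_k$ be any selfadjoint operators
on a Hilbert space, and let $\xi$ be a unit vector. Their joint distribution is
the collection of numbers
\[
\langle\xi,f_1(x_{j_1})\cdots f_n(x_{j_n})\xi\rangle,
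\qquad f_1,\dots,f_n\in C_0(\bR).
\]
Let $\cD(k)$ be the space of these distributions, with pointwise convergence.
It contains $\cD_c(k)$ as a dense subset, and $\cD(1)$ is the space of all
probability measures on $\bR$.

We first show that the sum of free, or of Boolean independent, selfadjoint
operators is selfadjoint on the intersection of their domains
(Theorem~\ref{thm:sum}). This defines $\boxplus$ and $\uplus$ on $\cD(k)$. We
then prove that \eqref{eq:Bt} defines a continuous semigroup on $\cD(k)$, and
that
\[
\bB_1:\cD(k)\longrightarrow\ID
\]
is a bijection, continuous in both directions, onto the set of
$\boxplus$-infinitely divisible distributions (Theorem~\ref{thm:main}). For
every infinitesimal array $(\mu_{m,l})$, whose rows need not be identically
distributed, we obtain
\begin{equation}\label{eq:introBP}
\mu_{m,1}\uplus\cdots\uplus\mu_{m,N_m}\to\mu
\quad\Longleftrightarrow\quad
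\mu_{m,1}\boxplus\cdots\boxplus\mu_{m,N_m}\to\bB_1(\mu),
\end{equation}
and every limit of the free convolutions is infinitely divisible
(Theorem~\ref{thm:array}).

Equation \eqref{eq:Phi} holds for all $\nu\in\cD(k)$. So does its extension
\[
\bB_t\bigl(\Phi[\sigma,\nu]\bigr)=\Phi[\sigma,\nu\boxplus\sigma^{\boxplus t}]
\]
to an arbitrary $\sigma\in\ID$ (Theorem~\ref{thm:evol}). For $k\ge2$, the
original formula \eqref{eq:Phi} misses some orbits even among bounded tuples
with mean zero and identity covariance. We show that \emph{every} orbit of
finite variance is given by a free Brownian motion, once that motion is allowed
to be operator-valued (Theorem~\ref{thm:brown}).

The proofs are written over a unital $C^*$-algebra $\cB$, for selfadjoint
regular operators on Hilbert modules, and with completely positive maps as time
parameters. Thus the operator-valued evolution of \cite{ABFN} is extended as
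well. The results just described are the case $\cB=\bC$, where regularity is
automatic.

\medskip
\noindent{\bf 1.3 Further remarks.}
The method is to work with the Cauchy transforms of all the matrices
$\diag(s_1x_{j_1},\dots,s_nx_{j_n})$, for small real $s_p$ of either sign. The
need for both signs was observed in \cite{Wi15}, and small $s_p$ play the role
of the truncated cones of \cite{BV93}. The additional observation used here is
that continuity of these transforms at $s_p=0$ says exactly that the
distribution comes from densely defined operators. This continuity survives
composition and inversion.

Several ingredients are borrowed. The fixed point equation for $\bB_t$ comes
from \cite{BN08b,ABFN}. The bounded operator models are adapted from
\cite{BN09,ABFN,Le07}, and the iteration of orthogonal convolutions is
Lenczewski's \cite{Le07}. In one variable, \eqref{eq:introBP} is due to
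Bercovici and Pata \cite{BP99} for identically distributed rows and to Wang
\cite{Wa08} in general; for the free limit laws see \cite{BP00,CG08}.

Two things are not done here. We do not extend the $\boxtimes$-homomorphism
property from \cite{BN09}, which concerns products that are not selfadjoint.
Also, for infinite-dimensional $\cB$, Example~\ref{ex:fail} shows that
regularity cannot simply be dropped. That example is not tracial, and we leave
open the case of non-regular operators under a trace-preserving expectation.

Section 2 defines $\cD(k)$ and proves the selfadjointness theorem. Section 3
develops the transforms, and Section 4 constructs $\bB_t$. Section 5 treats
triangular arrays, and Section 6 treats free Brownian motion. Section 7
discusses traces and gives the counterexample.

\section{Distributions and sums of unbounded tuples}

Fix $k\ge1$ and a unital $C^*$-algebra $\cB$. Tensor products of modules are
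taken over $\cB$, and inner products are linear in the second variable.

\begin{definition}\label{def:dist}
$1^o$ A \emph{correspondence} is a right Hilbert $\cB$-module $\cH$ with a
unital $*$-homomorphism from $\cB$ into the algebra $\cL(\cH)$ of adjointable
operators. It is \emph{pointed} by $\xi\in\cH$ if $\langle\xi,b\xi\rangle=b$
for all $b\in\cB$. Then $b\xi=\xi b$, and $\cH=\cB\oplus\cH^\circ$ with
$\xi=1\oplus0$.

$2^o$ A \emph{selfadjoint operator} on $\cH$ will mean a selfadjoint regular
operator, possibly unbounded. For $\cB=\bC$ this is the usual notion.

$3^o$ Let $\fA$ be the full unital free product of $\cB$ and $k$ copies of
$C(\bR\cup\{\infty\})$. Selfadjoint operators $x_1,\dots,x_k$ on a pointed
correspondence define a $*$-homomorphism $\pi:\fA\to\cL(\cH)$ by functional
calculus. Their \emph{distribution} is the conditional expectation
\[
\mu:\fA\to\cB,\qquad \mu(w)=\langle\xi,\pi(w)\xi\rangle .
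\]
The set of all distributions is $\cD(k)$. Those of bounded tuples form
$\cD_c(k)$. We write $\mu_m\to\mu$ if $\|\mu_m(w)-\mu(w)\|\to0$ for every
$w\in\fA$. Continuity will always refer to sequences.
\end{definition}

\begin{remark}
We use the following facts from \cite[Chapters 9 and 10]{La95}. Selfadjoint
operators on $\cH$ correspond, by functional calculus, to nondegenerate
$*$-homomorphisms $C_0(\bR)\to\cL(\cH)$. A closed, densely defined, symmetric
operator $x$ is selfadjoint and regular if $i-sx$ and $i+sx$ are onto for some
$s>0$. Direct sums, amplifications $x\otimes1$ and bounded selfadjoint
perturbations of selfadjoint operators are selfadjoint.
\end{remark}

\begin{notation}
For real $s\ne0$, let $r_j(s)\in\fA$ be the function $u\mapsto(i-su)^{-1}$ in
the $j$-th copy of $C(\bR\cup\{\infty\})$. Put $r_j(0)=-i$ and
$q_j(s)=1-ir_j(s)$. These elements are contractions, and
\[
r_j(s)^*=-r_j(-s),\qquad q_j(s)^*q_j(s)=\operatorname{Re}q_j(s).
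\]
The last element is the function $s^2u^2/(1+s^2u^2)$. So the quantity
\[
\tau_\mu(s)=\max_j\|\mu(q_j(s)^*q_j(s))\|^{1/2}
\]
is nondecreasing in $s\ge0$. A \emph{monomial} is a product
$b_0r_{j_1}(s_1)b_1\cdots r_{j_n}(s_n)b_n$ with $n\ge0$ and $b_p\in\cB$. For
any $\delta>0$, the monomials with all $s_p=\pm\delta$ span a dense
$*$-subalgebra of $\fA$, by the Stone--Weierstrass theorem. Finally, put
$h_m(u)=\max(-m,\min(u,m))$.
\end{notation}

\begin{lemma}\label{lem:proper}
$1^o$ A conditional expectation $\mu:\fA\to\cB$ belongs to $\cD(k)$ if and only
if
\[
\lim_{s\to0}\mu(w_1q_j(s)w_2)=0
\]
for all $j$ and all $w_1,w_2$ in a dense $*$-subalgebra of $\fA$. In that case
$\tau_\mu(s)\to0$ as $s\to0$.

$2^o$ If $x_1,\dots,x_k$ has distribution $\mu$, then the distributions of the
bounded tuples $h_m(x_1),\dots,h_m(x_k)$ converge to $\mu$.
\end{lemma}

\begin{proof}
As $s\to0$, the functions $i(i-su)^{-1}$ form a bounded approximate unit of
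$C_0(\bR)$. So a representation of the $j$-th copy of $C_0(\bR)$ is
nondegenerate exactly when $q_j(s)\to0$ strongly. This gives necessity in
$1^o$. For sufficiency, note that in the GNS module of $\mu$ we have
$\|q_j(s)w\xi\|^2=\|\operatorname{Re}\mu(w^*q_j(s)w)\|$, and that the vectors
$w\xi$ are dense. Part $2^o$ holds because $f\circ h_m\to f$ uniformly on $\bR$
for every $f\in C(\bR\cup\{\infty\})$.
\end{proof}

\begin{remark}\label{rem:tree}
(Products of pointed correspondences.)
We treat free and Boolean products together, using the tree products of Jekel
and Liu \cite{JL20}. Let $(\cH_l,\xi_l)$, $1\le l\le N$, be pointed
correspondences. Let $\cT$ be a set of strings $l_1\cdots l_p$ in which
neighbouring letters differ. Assume that $\cT$ contains the empty string and is
closed under deleting the first letter. Put
\[
\cH_\cT=\bigoplus_{\omega\in\cT}\cH_\omega,\qquad \cH_\emptyset=\cB,\qquad
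\cH_{l_1\cdots l_p}=\cH_{l_1}^\circ\otimes\cdots\otimes\cH_{l_p}^\circ .
\]
If $l\omega\in\cT$, then $\cH_\omega\oplus\cH_{l\omega}=\cH_l\otimes\cH_\omega$.
For fixed $l$ these subspaces are mutually orthogonal. Given a selfadjoint $x$
on $\cH_l$, let $\lambda_l(x)$ be the selfadjoint operator that acts as
$x\otimes1$ on each of them, and as $0$ on the remaining summands. Taking all
admissible strings gives the free product. Taking the strings of length at most
$1$ gives the Boolean product.
\end{remark}

\begin{theorem}\label{thm:sum}
Let $x_l$ be selfadjoint on $\cH_l$ for $1\le l\le N$. Then
$y=\sum_l\lambda_l(x_l)$ is selfadjoint on the intersection of the domains of
its summands. It is the norm resolvent limit of $\sum_l\lambda_l(h_m(x_l))$.
\end{theorem}

\begin{proof}
Write $y_l=\lambda_l(x_l)$ and $q_l=1-i(i-sy_l)^{-1}$. Each $q_l$ is a normal
contraction, and $q_l\to0$ strongly as $s\to0$. Let $P_l$ be the projection
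onto the summands whose string does not begin with $l$. On such a summand,
$q_l$ is either $0$ or the map
$\eta\mapsto\bigl((1-i(i-sx_l)^{-1})\xi_l\bigr)\otimes\eta$. Hence
\[
\|q_lP_l\|,\ \|q_l^*P_l\|\ \le\ \varepsilon_l(s):=
\|(1-i(i-sx_l)^{-1})\xi_l\|\longrightarrow0\quad\text{as }s\to0.
\]
For $l\ne l'$ we have $1-P_l\le P_{l'}$, and therefore
\[
\|q_lq_{l'}\|\le\|q_lP_l\|+\|P_{l'}q_{l'}\|\le
\varepsilon_l(s)+\varepsilon_{l'}(s).
\]
Let $Q$ be the $N\times N$ matrix with $Q_{ll'}=q_{l'}$ for $l\ne l'$ and with
zero diagonal. Every entry of $Q^2$ is a sum of products $q_lq_{l'}$ with
$l\ne l'$, so $\|Q^2\|\to0$. Thus $(1+Q)^{-1}=(1-Q)(1-Q^2)^{-1}$ exists and is
uniformly bounded for small $|s|$.

For $f\in\cH_\cT$ and small $s\neq0$, put
\begin{equation}\label{eq:solve}
(w_1,\dots,w_N)=-i(1+Q)^{-1}(f,\dots,f),\qquad u=-if-\sum_lq_lw_l .
\end{equation}
The first equation says that $u=(1-q_l)w_l=i(i-sy_l)^{-1}w_l$ for every $l$.
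So $u$ lies in the domain of every $y_l$, and $sy_lu=-iq_lw_l$. It follows that
$(i-sy)u=f$. Since $y$ is symmetric, $i-sy$ is also injective. Its inverse is
the bounded operator $f\mapsto u$, and so $y$ is closed.

As $s\to0$ we have $Q\to0$ strongly. Hence $w_l\to-if$ and $iu\to f$, which
shows that $y$ is densely defined. As $s$ may have either sign, $y$ is
selfadjoint and regular.

Finally, fix a small $s\ne0$ and replace $x_l$ by $h_m(x_l)$. The resulting
operators $q_l$ converge in norm as $m\to\infty$. By \eqref{eq:solve}, so do
the resolvents of the sums.
\end{proof}

For essential selfadjointness of free sums of finite variance, and of Boolean
sums, see \cite{Ma92} and \cite{Fr09}. The problem of making sense of the sum
on a general tree product is raised in the last section of \cite{DJW}, and
Theorem~\ref{thm:sum} solves it.

\begin{definition}
Let $x$ and $x'$ be $k$-tuples with distributions $\mu$ and $\nu$. We write
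$\mu\boxplus\nu$ for the distribution of
$(\lambda_1(x_j)+\lambda_2(x_j'))_{j\le k}$ on the free product, and
$\mu\uplus\nu$ for the distribution of the corresponding tuple on the Boolean
product. Proposition~\ref{prop:conv} will show that these depend only on $\mu$
and $\nu$.
\end{definition}

\section{Transforms on \boldmath{$\cD(k)$}}

\begin{notation}
A \emph{frame} of size $n$ is a list $a=(j_1,\dots,j_n;s_1,\dots,s_n)$ with
$1\le j_p\le k$ and $s_p\in\bR$. Put $|a|=\max_p|s_p|$. For a $k$-tuple $y$ of
operators or vectors, write $y_a=\diag(s_1y_{j_1},\dots,s_ny_{j_n})$, where
$0\cdot y_j$ is the zero operator or vector. Put
\[
r_a=\diag\bigl(r_{j_1}(s_1),\dots,r_{j_n}(s_n)\bigr),\qquad
U_\rho=\{z\in M_n(\cB):\|z-i\|<\rho\}.
\]
Linear maps are applied to matrices entrywise. For a conditional expectation
$\mu:\fA\to\cB$ and $z\in U_{1/2}$, define
\[
R_a(z)=\bigl(1+r_a(z-i)\bigr)^{-1}r_a\in M_n(\fA),\qquad
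G_\mu^a(z)=\mu(R_a(z)).
\]
If $\mu$ is the distribution of $x$, then $\pi(R_a(z))=(z-x_a)^{-1}$. For small
$b_1,\dots,b_{n-1}\in\cB$, the Neumann series gives
\begin{equation}\label{eq:corner}
R_a\Bigl(i-\sum_{p<n}b_pe_{p,p+1}\Bigr)_{1,n}
=r_{j_1}(s_1)b_1r_{j_2}(s_2)\cdots b_{n-1}r_{j_n}(s_n).
\end{equation}
\end{notation}

\begin{definition}\label{def:germ}
A \emph{germ} $f$ is a family of maps $f^a:U_\rho\to M_n(\cB)$, given for all
frames with $|a|<\delta$, where $0<\rho\le1/2$ and $\delta>0$ do not depend on
$n$. We require two conditions.
\begin{itemize}
\item[(G1)] For fixed $j_1,\dots,j_n$, the function $f^a(z)$ is holomorphic in
$z$, jointly continuous in $(s_1,\dots,s_n,z)$, and jointly real-analytic where
$s_1\cdots s_n\ne0$.
\item[(G2)] $\sup\{\|f^a(z)\|:|a|<\varepsilon,\ z\in U_\rho\}\to0$ as
$\varepsilon\to0$.
\end{itemize}
Two such families are identified if they agree after $\rho$ and $\delta$ are
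decreased. They then agree wherever both are defined: apply the identity
theorem on each open orthant of the variables $s_p$, and then use continuity.

We write $f_m\to f$ if the germs $f_m$ and $f$ have representatives with common
$\rho$ and $\delta$, such that (G2) holds uniformly in $m$ and
$f_m^a(z)\to f^a(z)$ for all $|a|<\delta$ and $z\in U_\rho$.
\end{definition}

\begin{lemma}\label{lem:calc}
$1^o$ If $f,g$ are germs and $\alpha:\cB\to\cB$ is completely bounded, then
$f+g$, $\alpha f$ and $f\circ(\id+g)$ are germs.

$2^o$ The maps $\id+f$ form a group under composition. If
$\|f^a\|\le\rho/16$ on $U_\rho$ for $|a|<\delta$, then the inverse
$(\id+f)\inv=\id+f'$ is defined on $U_{\rho/4}$ for $|a|<\delta$, and
$f'=-f\circ(\id+f')$ there.

$3^o$ All these operations are continuous. The map $\alpha$ may also vary,
converging pointwise with bounded completely bounded norms.
\end{lemma}

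\begin{proof}
Part $1^o$ is clear, since $\id+g^a$ maps $U_{\rho/4}$ into $U_{\rho/2}$ for
small $|a|$.

Under the bound in $2^o$, which can be arranged by decreasing $\delta$, the
Cauchy estimates show that $f^a$ is $\frac18$-Lipschitz on $U_{\rho/2}$. For
$z\in U_{\rho/4}$, the map $w\mapsto z-f^a(w)$ is then a contraction of the
closure of $U_{\rho/3}$. Call its fixed point $z+f'^a(z)$. The fixed point of a
uniform contraction depends continuously on parameters, and the analytic
implicit function theorem gives the rest of (G1). Condition (G2) follows from
$f'=-f\circ(\id+f')$. So every element of the monoid $\{\id+f\}$ has a right
inverse, and this monoid is a group.

For $3^o$, the uniform version of (G2) makes the preceding choices uniform in
$m$. Pointwise convergence follows from
\begin{align*}
\|f_m(z+g_m(z))-f(z+g(z))\|&\le\tfrac18\|g_m(z)-g(z)\|+\|(f_m-f)(z+g(z))\|,\\
\|f_m'(z)-f'(z)\|&\le\tfrac87\|(f_m-f)(z+f'(z))\|. \qedhere
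\end{align*}
\end{proof}

\begin{proposition}\label{prop:K}
$1^o$ Let $\mu\in\cD(k)$. If $\tau_\mu(|a|)\le1/4$ and $z\in U_{1/2}$, then
$G^a_\mu(z)$ is invertible, and
\begin{equation}\label{eq:Kbound}
K^a_\mu(z):=z-G_\mu^a(z)^{-1}\quad\text{satisfies}\quad
\|K_\mu^a(z)\|\le6\,\tau_\mu(|a|).
\end{equation}
The family $K_\mu$ is a germ, and it determines $\mu$.

$2^o$ If $\mu_m\to\mu$ in $\cD(k)$, then $K_{\mu_m}\to K_\mu$.

$3^o$ If $\mu_m\in\cD(k)$ and $K_{\mu_m}$ converges to a germ $f$, then
$\mu_m$ converges to some $\mu\in\cD(k)$, and $K_\mu=f$.
\end{proposition}

\begin{proof}
$1^o$ With $q_a=1-ir_a$, we have $R_a(z)z=1-(1+r_a(z-i))^{-1}q_a$. So
$G^a_\mu(z)z=1-e$, where the Cauchy--Schwarz inequality gives
\[
\|e\|\le2\|\mu(q_a^*q_a)\|^{1/2}\le2\tau_\mu(|a|)\le\tfrac12 .
\]
Hence $K^a_\mu(z)=-ze(1-e)^{-1}$. This proves \eqref{eq:Kbound} and (G2).

The element $r_j(s)$ is real-analytic in norm for $s\ne0$. The operator
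$\pi(r_j(s))$ is bounded and strongly continuous on all of $\bR$. By the
uniformly convergent Neumann series, $G_\mu$ satisfies (G1) for all frames and
all $z\in U_{1/2}$. Hence $K_\mu$ satisfies (G1). By \eqref{eq:corner},
$K_\mu$ determines $\mu$ on a dense subalgebra.

$2^o$ The functions $\tau_{\mu_m}$ are nondecreasing and converge pointwise to
$\tau_\mu$. Each of them, and their limit, tends to $0$ as $s\to0$. Hence
$\sup_m\tau_{\mu_m}(s)\to0$. Now use \eqref{eq:Kbound} and the convergence
$G_{\mu_m}^a(z)\to G_\mu^a(z)$.

$3^o$ Let $f_m$ represent $K_{\mu_m}$ on a common domain. Decrease $\delta$ so
that all the $f_m$ have norm at most $1/4$ there. The identity
$G_{\mu_m}^a(z)=(z-f_m^a(z))^{-1}$ holds on a smaller domain that may depend on
$m$. Both sides satisfy (G1), so it holds on the whole common domain. Therefore
\[
G_{\mu_m}^a(z)\to(z-f^a(z))^{-1},\qquad |a|<\delta,\ z\in U_\rho .
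\]
By \eqref{eq:corner}, $\mu_m$ converges on all monomials with $|s_p|<\delta$.
The maps $\mu_m$ are contractions, so they converge pointwise to a conditional
expectation $\mu$, and $G^a_\mu(z)=(z-f^a(z))^{-1}$. This includes frames in
which some $s_p$ vanish.

Let $w_1,w_2$ be monomials with all $s_p=\pm\delta/2$. Apply \eqref{eq:corner}
to $w_1r_j(s)w_2$. The continuity of $f$ at $s=0$ gives
$\mu(w_1r_j(s)w_2)\to-i\mu(w_1w_2)$. By Lemma~\ref{lem:proper},
$\mu\in\cD(k)$.
\end{proof}

\begin{notation}
For $\mu\in\cD(k)$, put $F_\mu=\id-K_\mu$, and define the germ $\varphi_\mu$ by
$F_\mu\inv=\id+\varphi_\mu$. For a germ $f$ and a completely bounded map
$\alpha$, put
\[
T_\alpha f=f\circ(\id+\alpha f)\inv .
\]
A real number $t$ is identified with the map $b\mapsto tb$.
\end{notation}

\begin{lemma}\label{lem:T}
The germ $T_\alpha f$ is the unique solution $g$ of $g=f\circ(\id-\alpha g)$.
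Moreover,
\begin{equation}\label{eq:T}
T_\alpha T_\beta=T_{\alpha+\beta},\qquad
T_\beta(\alpha f)=\alpha\,T_{\beta\alpha}f,\qquad
K_\mu=T_1\varphi_\mu,\qquad\varphi_\mu=T_{-1}K_\mu .
\end{equation}
\end{lemma}

\begin{proof}
If $g=T_\alpha f$, then $\id-\alpha g=(\id+\alpha f)\inv$, so $g$ solves the
equation. Conversely, any solution satisfies
$(\id+\alpha f)\circ(\id-\alpha g)=\id$, and hence equals $T_\alpha f$. The
first identity in \eqref{eq:T} follows from
\[
\id+\alpha T_\beta f=(\id+(\alpha+\beta)f)\circ(\id+\beta f)\inv .
\]
The other three are immediate from the definitions.
\end{proof}

\section{The transformations \boldmath{$\bB_t$} on \boldmath{$\cD(k)$}}

From now on, $\alpha$ and $\beta$ denote completely positive maps on $\cB$. For
$\cB=\bC$ they are nonnegative numbers. Let $\cE=\cB\otimes_\alpha\cB$ be the
GNS correspondence of $\alpha$. It contains a vector $\zeta$ with
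$\langle\zeta,b\zeta\rangle=\alpha(b)$.

\begin{remark}\label{rem:jacobi}
(Bordered operators.)
Let $\cN$ be a correspondence. For $1\le j\le k$, let $A_j$ be selfadjoint on
$\cN$, let $v_j\in\cN$, and let $c_j=c_j^*\in\cB$. Denote by
$\Psi(\cN,A,v,c)$ the distribution of the operators
\[
\begin{pmatrix}c_j&v_j^*\\ v_j&A_j\end{pmatrix}\quad\text{on }\cB\oplus\cN .
\]
We say that a tuple $x$ has \emph{finite variance} if $\xi$ lies in the domain
of every $x_j$. For $\cB=\bC$, this means that the marginals have finite second
moments. Every such tuple has the form above, with $\cN=\cH^\circ$ and
$x_j\xi=c_j\oplus v_j$. Indeed, subtracting the bounded border from $x_j$
leaves a selfadjoint operator $0\oplus A_j$.

For $\mu=\Psi(\cN,A,v,c)$, the Schur complement formula shows that
$G_\mu^a(z)$ is invertible for all frames and all $z\in U_{1/2}$, with
\begin{equation}\label{eq:schur}
K_\mu^a(z)=c_a+v_a^*(z-A_a)^{-1}v_a .
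\end{equation}
In particular,
\begin{equation}\label{eq:ImK}
\im K_\mu^a(z)\le0 .
\end{equation}
By truncation, \eqref{eq:ImK} holds for every $\mu\in\cD(k)$, under the
conditions of Proposition~\ref{prop:K}.1.
\end{remark}

\begin{proposition}\label{prop:conv}
Let $\mu,\nu\in\cD(k)$. Then
\begin{equation}\label{eq:lin}
K_{\mu\uplus\nu}=K_\mu+K_\nu,\qquad
\varphi_{\mu\boxplus\nu}=\varphi_\mu+\varphi_\nu .
\end{equation}
There are also unique distributions $\mu^{\uplus\alpha}$ and $\mu\vdash\nu$ in
$\cD(k)$ with
\begin{equation}\label{eq:orth}
K_{\mu^{\uplus\alpha}}=\alpha K_\mu,\qquad K_{\mu\vdash\nu}=K_\mu\circ F_\nu .
\end{equation}
All four operations are continuous.
\end{proposition}

\begin{proof}
Suppose first that $\mu=\Psi(\cN,A,v,c)$ and $\nu=\Psi(\cN',A',v',c')$ come
from bounded tuples. The Boolean sum has distribution
$\Psi(\cN\oplus\cN',A\oplus A',v\oplus v',c+c')$, so \eqref{eq:schur} gives the
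first formula in \eqref{eq:lin}. The same equation shows that we may take
\[
\mu^{\uplus\alpha}=\Psi(\cN\otimes\cE,\ A\otimes1,\ v\otimes\zeta,\ \alpha(c)).
\]

Next let $y$ be the bordered tuple on $\cB\oplus\cN'$ that realizes $\nu$. On
$(\cB\oplus\cN')\otimes\cN=\cN\oplus(\cN'\otimes\cN)$, consider
$C_j=y_j\otimes1+(A_j\oplus0)$. By the Schur complement formula, the
compression of $(z-C_a)^{-1}$ to $\cN^n$ is
\[
\bigl(z-A_a-c_a'-v_a'^*(z-A'_a)^{-1}v_a'\bigr)^{-1}=(F^a_\nu(z)-A_a)^{-1}.
\]
So we may take $\mu\vdash\nu=\Psi(\cN\oplus(\cN'\otimes\cN),C,v\oplus0,c)$.

For the free sum we use the operator-valued $R$-transform \cite{Vo95,Sp98}. For
a bounded variable $X$, it is given by the cumulant series $\mathcal R_X(g)$,
which converges when $\|g\|\,\|X\|$ is below an absolute constant. It satisfies
$\mathcal R_X(G_X(z))=z-G_X(z)^{-1}$ when $\|z^{-1}\|\,\|X\|$ is small, and it
is additive for free variables. For a bounded tuple $x$ with distribution
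$\mu$, this gives $\varphi_\mu^a(w)=\mathcal R_{x_a}(w^{-1})$ for small $|a|$.
If the tuples $x$ and $x'$ are free over $\cB$, then $x_a$ and $x'_a$ are free
over $M_n(\cB)$. This proves the second formula in \eqref{eq:lin}.

In general, truncate both tuples with $h_m$. By Lemma~\ref{lem:proper},
Proposition~\ref{prop:K}.2 and Lemma~\ref{lem:calc}, the right-hand sides of
\eqref{eq:lin} and \eqref{eq:orth} converge. The distributions of the truncated
sums converge to those of the sums, by Theorem~\ref{thm:sum}. This gives
\eqref{eq:lin}. Proposition~\ref{prop:K}.3 gives the existence of the
distributions in \eqref{eq:orth}. Continuity follows from the same three
statements on convergence.
\end{proof}

We write $\mu^{\boxplus\alpha}$ for the distribution with $\varphi$-transform
$\alpha\varphi_\mu$, when there is one. On $\cD_c(k)$, the germs $K_\mu$ and
$\varphi_\mu$ are the generating series of the Boolean and of the free
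cumulants. So both kinds of powers agree there with those of \cite{BN09,ABFN}.
A distribution belongs to $\ID$ if, for every $N$, it is the $N$-fold free
convolution of some element of $\cD(k)$ with itself.

\begin{proposition}\label{prop:exist}
For every $\mu\in\cD(k)$ there is a unique $\bB_\alpha(\mu)\in\cD(k)$ with
\begin{equation}\label{eq:defB}
K_{\bB_\alpha(\mu)}=T_\alpha K_\mu .
\end{equation}
It also satisfies $\varphi_{\bB_\alpha(\mu)}=T_\alpha\varphi_\mu$.
\end{proposition}

\begin{proof}
Put $g_0=0$ and $g_{m+1}=K_\mu\circ(\id-\alpha g_m)$. If $g_m=K_{\nu_m}$, then
$g_{m+1}$ is the $K$-transform of $\mu\vdash\nu_m^{\uplus\alpha}$. So every
$g_m$ is the $K$-transform of a distribution.

Take $|a|$ so small that $\varepsilon=6\tau_\mu(|a|)$ satisfies
$\varepsilon(1+\|\alpha\|)\le1/32$. For $z\in U_{1/8}$, the map
$g\mapsto K_\mu^a(z-\alpha(g))$ sends the ball $\|g\|\le\varepsilon$ into
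itself. By the Cauchy estimates it is $\frac18$-Lipschitz there. Hence
$g_m\to T_\alpha K_\mu$ as germs, and Proposition~\ref{prop:K}.3 applies. The
last assertion follows from \eqref{eq:T}.
\end{proof}

\begin{theorem}\label{thm:main}
The maps $\bB_\alpha:\cD(k)\to\cD(k)$ have the following properties.

$1^o$ $\bB_0$ is the identity, and
$\bB_\alpha\circ\bB_\beta=\bB_{\alpha+\beta}$.

$2^o$ The power $\mu^{\boxplus(1+\alpha)}$ exists for every $\mu$, and equals
$\bB_\alpha(\mu)^{\uplus(1+\alpha)}$. In particular, \eqref{eq:Bt} holds on all
of $\cD(k)$.

$3^o$ The distribution $\bB_\alpha(\mu)$ is jointly continuous in $\alpha$ and
$\mu$. The map $\bB_\alpha$ is injective, and if $\bB_\alpha(\mu_m)$ converges
in $\cD(k)$, then so does $\mu_m$.

$4^o$ We have $\varphi_{\bB_1(\mu)}=K_\mu$. The map $\bB_1$ is a bijection from
$\cD(k)$ onto $\ID$, and it takes $\uplus$ to $\boxplus$. For $\sigma\in\ID$,
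all the powers $\sigma^{\boxplus\alpha}$ exist.

$5^o$ For real $t>0$, the range of $\bB_t$ is
$\{\nu\in\cD(k):\nu^{\uplus t}\in\ID\}$.
\end{theorem}

\begin{proof}
Part $1^o$ follows from \eqref{eq:T}. For $2^o$, the same identities give
\[
T_{-1}\bigl((1+\alpha)T_\alpha K_\mu\bigr)
=(1+\alpha)T_{-1-\alpha}T_\alpha K_\mu=(1+\alpha)\varphi_\mu .
\]
Part $3^o$ follows from Lemma~\ref{lem:calc} and Proposition~\ref{prop:K},
because $K_\mu=T_{-\alpha}K_{\bB_\alpha(\mu)}$.

For $4^o$, we have $\varphi_{\bB_1(\mu)}=T_1\varphi_\mu=K_\mu$. So $\bB_1$
takes $\uplus$ to $\boxplus$, and
$\bB_1(\mu)^{\boxplus\alpha}=\bB_1(\mu^{\uplus\alpha})$. Taking $\alpha=1/N$
shows that $\bB_1(\mu)\in\ID$. Conversely, suppose that
$\nu=\nu_N^{\boxplus N}$ for every $N$. Then
\begin{equation}\label{eq:roots}
K_{\nu_N^{\uplus N}}=N\,T_1(\varphi_\nu/N)=T_{1/N}\,\varphi_\nu ,
\end{equation}
and this converges to $\varphi_\nu$ as $N\to\infty$. By
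Proposition~\ref{prop:K}.3, $\varphi_\nu=K_\mu$ for some $\mu\in\cD(k)$. That
is, $\nu=\bB_1(\mu)$.

For $5^o$, note that $\varphi_{\nu^{\uplus t}}=t\,T_{-t}K_\nu$. By $4^o$,
$\nu^{\uplus t}$ is infinitely divisible exactly when this germ is the
$K$-transform of a distribution. Since all Boolean powers exist, that happens
exactly when $T_{-t}K_\nu$ is the $K$-transform of a distribution.
\end{proof}

Since $\cD_c(k)$ is dense, $\bB_t$ is the only continuous extension of the map
defined in \cite{BN09}. In one variable, $5^o$ goes back to Arizmendi and
Hasebe \cite{AH13}.

\section{Limits of infinitesimal arrays}

\begin{definition}
An array $\mu_{m,l}\in\cD(k)$, with $m\ge1$ and $1\le l\le N_m$, is
\emph{infinitesimal} if $\max_l\tau_{\mu_{m,l}}(1)\to0$ as $m\to\infty$. For
$\cB=\bC$ this is the usual condition, imposed on each of the $k$ marginals.

For a $k$-tuple $c$ of selfadjoint elements of $\cB$, let $\delta_c$ be the
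distribution of $c$ acting on $\cB$. Both $K^a_{\delta_c}$ and
$\varphi^a_{\delta_c}$ are the constant $c_a$.
\end{definition}

\begin{theorem}\label{thm:array}
Let $(\mu_{m,l})$ be infinitesimal, and let $c_m$ be arbitrary $k$-tuples of
selfadjoint elements of $\cB$. Put
\[
\mu_m=\delta_{c_m}\uplus\mu_{m,1}\uplus\cdots\uplus\mu_{m,N_m},\qquad
\nu_m=\delta_{c_m}\boxplus\mu_{m,1}\boxplus\cdots\boxplus\mu_{m,N_m}.
\]
Then $\mu_m$ converges in $\cD(k)$ if and only if $\nu_m$ does. In that case
$\lim\nu_m=\bB_1(\lim\mu_m)$. In particular, every such limit of free
convolutions is $\boxplus$-infinitely divisible.
\end{theorem}

\begin{proof}
Choose positive numbers $\varepsilon_m\to0$ with
$\varepsilon_m\ge\max_l\tau_{\mu_{m,l}}(1)$. After discarding finitely many
rows, we may assume that $6\varepsilon_m\le1/32$.

Fix $m$, a frame with $|a|<1$, and $z\in U_{1/8}$. Write
$K_l=K^a_{\mu_{m,l}}$. By \eqref{eq:Kbound} and Lemma~\ref{lem:calc}.2, the
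elements $\varphi_l=\varphi^a_{\mu_{m,l}}(z)$ are defined and satisfy
\[
\varphi_l=K_l(z+\varphi_l),\qquad\|\varphi_l\|\le6\varepsilon_m .
\]
Put $L=1/(16\varepsilon_m)$. For complex $|\lambda|<L$, all the points
$z+\lambda\varphi_l$ lie in $U_{1/2}$. So
\[
u(\lambda)=(c_m)_a+\sum_lK_l(z+\lambda\varphi_l)
\]
is holomorphic for $|\lambda|<L$, and $\im u\le0$ by \eqref{eq:ImK}. By
\eqref{eq:lin}, the values $u(0)$ and $u(1)$ represent $K^a_{\mu_m}(z)$ and
$\varphi^a_{\nu_m}(z)$.

Let $\psi$ be a state on $M_n(\cB)$. Apply the Borel--Carath\'eodory inequality
to $\psi\circ u$ on the discs of radius $L-1$ centered at $0$ and at $1$. This
gives
\[
|\psi(u(1)-u(0))|\le\frac{2}{L-2}
\min\bigl(|\im\psi(u(0))|,\ |\im\psi(u(1))|\bigr).
\]
The norm is at most twice the numerical radius, and so
\[
\|K^a_{\mu_m}(z)-\varphi^a_{\nu_m}(z)\|\le
\frac{64\,\varepsilon_m}{1-32\,\varepsilon_m}
\min\bigl(\|K^a_{\mu_m}(z)\|,\ \|\varphi^a_{\nu_m}(z)\|\bigr).
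\]
Hence $K_{\mu_m}$ converges to a germ $f$ if and only if $\varphi_{\nu_m}$
converges to $f$.

If $\mu_m\to\mu$, we get
$K_{\nu_m}=T_1\varphi_{\nu_m}\to T_1K_\mu$, so $\nu_m\to\bB_1(\mu)$. If
$\nu_m\to\nu$, we get $K_{\mu_m}\to\varphi_\nu$. Then $\mu_m$ converges in
$\cD(k)$ by Proposition~\ref{prop:K}.3.
\end{proof}

\begin{corollary}
Let $\mu_m\in\cD(k)$ and $N_m\to\infty$. Then $\mu_m^{\uplus N_m}\to\mu$ if and
only if $\mu_m^{\boxplus N_m}\to\bB_1(\mu)$.
\end{corollary}

\begin{proof}
No infinitesimality assumption is needed here. By \eqref{eq:roots}, we have
$K_{\mu_m^{\uplus N_m}}=T_{1/N_m}\varphi_{\mu_m^{\boxplus N_m}}$. Now apply
Lemma~\ref{lem:calc}.3 and Proposition~\ref{prop:K}.
\end{proof}

\section{Relation to free Brownian motion}

\begin{definition}
For $\sigma\in\ID$ and $\nu\in\cD(k)$, put
\[
\Phi[\sigma,\nu]=\bB_1^{-1}(\sigma)\vdash\nu\in\cD(k),\qquad\text{so that}\qquad
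K_{\Phi[\sigma,\nu]}=\varphi_\sigma\circ F_\nu .
\]
Let $\gamma$ be the distribution of a standard semicircular family. Put
$\gamma_\alpha=\gamma^{\boxplus\alpha}$ and $\Phi(\nu)=\Phi[\gamma,\nu]$.
\end{definition}

The distribution $\bB_1^{-1}(\gamma)$ is $\Psi(\cB^k,0,e,0)$, where $e$ is the
standard basis of $\cB^k$. For this input, the model of $\vdash$ in
Proposition~\ref{prop:conv} is the operator model of \cite[Section 7]{BN09}.
So $\Phi$ is the continuous extension of the map used there. The two-variable
map extends that of \cite{An10}, and $\sub$ below extends the subordination
convolution of \cite{Le07,Ni09}.

\begin{theorem}\label{thm:evol}
$1^o$ For all $\sigma\in\ID$ and $\nu\in\cD(k)$,
\[
\bB_\alpha\bigl(\Phi[\sigma,\nu]\bigr)
=\Phi[\sigma,\nu\boxplus\sigma^{\boxplus\alpha}] .
\]
In particular, $\bB_\alpha(\Phi(\nu))=\Phi(\nu\boxplus\gamma_\alpha)$.

$2^o$ For all $\mu,\nu\in\cD(k)$, there is a distribution
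$\mu\sub\nu\in\cD(k)$ with $\varphi$-transform $\varphi_\mu\circ F_\nu$.
Whenever $\mu^{\boxplus\alpha}$ exists,
\[
\bB_\alpha(\mu\sub\nu)=\mu\sub(\nu\boxplus\mu^{\boxplus\alpha}).
\]
\end{theorem}

\begin{proof}
Suppose that $\mu^{\boxplus\alpha}$ exists, and put $f=\varphi_\mu\circ F_\nu$.
By \eqref{eq:lin},
\[
F\inv_{\nu\boxplus\mu^{\boxplus\alpha}}=F_\nu\inv+\alpha\varphi_\mu
=(\id+\alpha f)\circ F_\nu\inv .
\]
Inverting this and composing with $\varphi_\mu$ gives
\[
\varphi_\mu\circ F_{\nu\boxplus\mu^{\boxplus\alpha}}
=T_\alpha(\varphi_\mu\circ F_\nu).
\]
By Proposition~\ref{prop:exist}, $\bB_\alpha$ acts as $T_\alpha$ on both $K$
and $\varphi$. This proves the formulas in $1^o$ and $2^o$.

It remains to show that $\mu\sub\nu$ exists. Put $F=F_{\mu\boxplus\nu}$,
$g=\varphi_\mu\circ F$ and $h=\varphi_\nu\circ F$. Then $F+g+h=\id$, so
$F_\mu\inv\circ F=\id-h$ and $F_\nu\inv\circ F=\id-g$. It follows that
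\[
g=K_\mu\circ(\id-h),\qquad h=K_\nu\circ(\id-g),\qquad
T_{-1}g=\varphi_\mu\circ F_\nu .
\]
Iterate the first two equations, starting from $(0,0)$. By \eqref{eq:orth},
each iterate is a pair of $K$-transforms of distributions. The contraction
estimate in the proof of Proposition~\ref{prop:exist} shows that the iterates
converge to $(g,h)$. So $g$ is the $K$-transform of a distribution, and the
third equation identifies its $\varphi$-transform.
\end{proof}

\begin{remark}
Every orbit is covered by Theorem~\ref{thm:evol}.1, since
$\mu=\Phi[\bB_1(\mu),\delta_0]$. The Brownian case $\sigma=\gamma$ covers much
less. For $k=1$ and $\cB=\bC$, the range of $\Phi$ consists of all laws with
mean $0$ and variance $1$ \cite{Ma92}. For $k\ge2$, every element of
$\Phi(\cD_c(k))$ vanishes on $X_1X_1X_2$, and this fails for some bounded
tuples with mean zero and identity covariance. The following construction
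reaches all orbits of finite variance. It adapts the Fock space model of
\cite{GSS}; for the one-variable statement see \cite{BN08b,An15}.
\end{remark}

\begin{remark}\label{rem:fock}
(The Brownian motion attached to a bordered tuple.)
Let $(\cN,A,v,c)$ be as in Remark~\ref{rem:jacobi}, and put
\[
\widehat\cN=\bigoplus_{p\ge0}(\cN\otimes\cE)^{\otimes p}\otimes\cN .
\]
Identify $\cN$ with the summand $p=0$. Let $\cL(\cN)$ and the operators $A_j$
act on the leftmost tensor factor. Define bounded operators by
\[
L_j\eta=v_j\otimes\zeta\otimes\eta,\qquad S_j=\alpha(c_j)+L_j+L_j^* .
\]
For $y\in\cL(\cN)$ we have $L_j^*yL_{j'}=\alpha(\langle v_j,yv_{j'}\rangle)$.
With respect to the compression to $\cN$, the tuple $S$ is therefore an
$\cL(\cN)$-valued semicircular family in the sense of \cite{Sh99}. Its means
are $\alpha(c_j)$, and its covariance is
$y\mapsto\alpha(\langle v_j,yv_{j'}\rangle)$. When $\alpha=t$, both are linear
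in $t$. Thus $A+S$ is the position at time $t$ of an operator-valued free
Brownian motion with drift, started at $A$.
\end{remark}

\begin{theorem}\label{thm:brown}
Let $\mu=\Psi(\cN,A,v,c)$ be any distribution of finite variance. Then
\[
\bB_\alpha(\mu)=\Psi(\widehat\cN,\ A+S,\ v,\ c).
\]
\end{theorem}

\begin{proof}
Put $\widehat A_j=A_j+S_j$. Splitting off the two rightmost tensor factors
gives $\widehat\cN=\cN\oplus(\widehat\cN\otimes\cE\otimes\cN)$. In this
decomposition,
\[
\widehat A_j=\begin{pmatrix}A_j+\alpha(c_j)&W_j^*\\
W_j&\widehat A_j\otimes1\otimes1\end{pmatrix},
\qquad W_j\eta=v_j\otimes\zeta\otimes\eta .
\]
Let $g$ be the $K$-transform of $\Psi(\widehat\cN,\widehat A,v,c)$. By
\eqref{eq:schur}, $g^a(z)=c_a+v_a^*(z-\widehat A_a)^{-1}v_a$. Consequently
\[
\alpha(c_a)+W_a^*\bigl((z-\widehat A_a)^{-1}\otimes1\otimes1\bigr)W_a
=\alpha(g^a(z)).
\]
By the Schur complement formula, the compression of $(z-\widehat A_a)^{-1}$ to
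$\cN^n$ is $(z-\alpha(g^a(z))-A_a)^{-1}$. The vectors $v_j$ lie in $\cN$, so
\begin{equation}\label{eq:dyson}
g^a(z)=c_a+v_a^*\bigl(z-\alpha(g^a(z))-A_a\bigr)^{-1}v_a
\end{equation}
for all frames and all $z\in U_{1/2}$. As germs, this reads
$g=K_\mu\circ(\id-\alpha g)$. By Lemma~\ref{lem:T}, $g=T_\alpha K_\mu$.
\end{proof}

\section{Traces, and the role of regularity}

For $\cB=\bC$, the distributions of tuples affiliated with tracial von Neumann
algebras are the elements of $\cD(k)$ that are traces on $\fA$. The next
proposition shows that infinite divisibility within this class is the same as
infinite divisibility in $\cD(k)$.

\begin{proposition}
Let $\cB=\bC$, and suppose that $\nu=\mu^{\boxplus t}$ with $t>0$ and
$\mu,\nu\in\cD(k)$. Then $\nu$ is a trace if and only if $\mu$ is a trace.
\end{proposition}

\begin{proof}
Call a linear map $\Lambda$ on $M_n(\bC)$ symmetric if
$\Tr(b'\Lambda(b))=\Tr(b\Lambda(b'))$ for all $b,b'$. The derivative of
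$G^a_\mu$ at $z$ is the map $b\mapsto-\mu(R_a(z)bR_a(z))$. It is symmetric if
$\mu$ is a trace.

Conversely, suppose that it is symmetric for all small $|a|$ and $\|z-i\|$.
Concatenate two frames, of sizes $p$ and $n-p$. Take $z$ block diagonal, with
both blocks as in \eqref{eq:corner}. Take $b=e_{p,p+1}$ and $b'=e_{n,1}$. The
symmetry then reads $\mu(w_1w_2)=\mu(w_2w_1)$ for the two corresponding
monomials. So $\mu$ is a trace.

With $w=F_\mu^a(z)$, we have $G^a_\mu(z)=w^{-1}$ and $z=w+\varphi^a_\mu(w)$.
Hence the inverse of the derivative of $G_\mu^a$ at $z$ is
\[
b\mapsto-wbw-D\varphi_\mu^a(w)[wbw].
\]
The map $b\mapsto wbw$ is symmetric, and an invertible map is symmetric exactly
when its inverse is. So $\mu$ is a trace if and only if
$b\mapsto D\varphi_\mu^a(w)[wbw]$ is symmetric for all small $|a|$ and
$\|w-i\|$. This condition is unchanged when $\varphi_\mu$ is multiplied by $t$.
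\end{proof}

When $\cB$ is a von Neumann algebra, one might hope to replace regular
operators by all selfadjoint operators affiliated with a $\cB$-valued
$W^*$-probability space, and norm convergence by weak$^*$ convergence. This is
impossible, even for $k=1$ and commutative $\cB$. For a different obstruction,
concerning the $R$-transform, see \cite{Wi15}.

\begin{example}\label{ex:fail}
Let $\cB=\ell^\infty(\{0,1,2,\dots\})$. Embed it in $M_2(\cB)$ by
$b\mapsto(\diag(b_p,b_{p+1}))_{p}$, and take the upper left entry as the
conditional expectation. Put
\[
x=\left(\begin{pmatrix}0&2^p\\2^p&0\end{pmatrix}\right)_{p\ge0}.
\]
This selfadjoint operator is affiliated with $M_2(\cB)$. Let $x_m$ be obtained
from $x$ by replacing the blocks with $p\ge m$ by $0$, and let
$\mu_m\in\cD_c(1)$ be its distribution. For $w\in\fA$, each coordinate of
$\mu_m(w)$ is eventually constant. So $\mu_m$ converges pointwise weak$^*$ to
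the distribution of $x$. We claim that, for every $t>0$, the sequence
$\bB_t(\mu_m)$ does not converge in this sense.

Apply \eqref{eq:dyson} with the frame $(1;1)$ and $z=i$, and write the
coordinates of $g^a(i)$ as $-iu_p/t$. The equation becomes
\[
u_p=\frac{t\,4^p}{1+u_{p+1}}\quad(p<m),\qquad u_m=0 .
\]
The coordinate $0$ of $\bB_t(\mu_m)(r_1(1))$ is $-i/(1+u_0/t)$. Define
$d_1=1/t$ and $d_pd_{p+1}=1/(t\,4^p)$. Then
\[
u_0=\cfrac{1}{d_1+\cfrac{1}{d_2+\cdots+\cfrac{1}{d_m}}}\ ,
\qquad d_{p+2}=\frac{d_p}{4}.
\]
The denominators of this continued fraction satisfy
$Q_m=d_mQ_{m-1}+Q_{m-2}$, with $Q_{-1}=0$ and $Q_0=1$. So
$Q_m\le C:=\prod_p(1+d_p)<\infty$. The values of $u_0$ for $m-1$ and for $m$
differ by $1/(Q_mQ_{m-1})\ge C^{-2}$, and all these values lie in $[0,t]$. This
proves the claim. Hence $\bB_t$ has no weak$^*$ continuous extension to
affiliated operators.
\end{example}

\end{document}
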